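# Every tilting module is equivalent to one that induces a recollement of derived categories of rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bazzoni, Mantese and Tonolo proved that every $n$-tilting module over a ring $R$ is equivalent to a module $T'$ for which $\mathsf D(R)$ is a Verdier quotient of $\mathsf D(\operatorname{End}T')$. We show that, for every $R$ and every $n$, one can choose $T'$ so that the kernel of this quotient is the derived category of an explicit ordinary ring depending only on $R$. The passage to an equivalent module is necessary: we construct a good $2$-tilting module whose kernel is not the derived category of any ring. We also prove that, over a commutative noetherian ring, the kernel comes from a homological epimorphism out of the endomorphism ring exactly when the projective dimension is at most one. Over general commutative domains, this statement fails in every projective dimension $n\ge2$.

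## 1. Introduction

Modules are right modules. An $R$-module $T$ is *$n$-tilting* if:

- **(T1)** it has a projective resolution $0\to P_n\to\dots\to P_0\to T\to0$;
- **(T2)** $\operatorname{Ext}^i_R(T,T^{(I)})=0$ for all $i>0$ and all sets $I$;
- **(T3)** there is an exact sequence $0\to R\to T_0\to\dots\to T_n\to0$ with $T_i\in\operatorname{Add}T$.

It is *good* if the $T_i$ can be taken in $\operatorname{add}T$, and *classical* if the $P_i$ can be taken finitely generated. Put $T^\perp=\{M:\operatorname{Ext}^{>0}_R(T,M)=0\}$. Two tilting modules $T,T'$ are *equivalent* if $T^\perp=T'^\perp$. For $S=\operatorname{End}_R(T)$, write
$$G_T=-\otimes^{\mathbf L}_ST:\mathsf D(S)\to\mathsf D(R),\qquad \mathcal E(T)=\operatorname{Ker}G_T .$$

### Previous results

The main theorem of [BMT] says that every $n$-tilting module is equivalent to a good one $T$, that $\mathbf R\mathrm{Hom}_R(T,-)$ is then fully faithful, and that $\mathsf D(S)/\mathcal E(T)\simeq\mathsf D(R)$. Positselski and Šťovíček [PS] described the image of this embedding by contramodules; see also [H]. The following is known about the kernel for good $T$.

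1. If $n\le1$, then $T$ is *homological*: there is a homological ring epimorphism $S\to C$ whose restriction functor identifies $\mathsf D(C)$ with $\mathcal E(T)$. This gives a recollement of derived categories of rings (Chen–Xi [CX1]).
2. For arbitrary $n$, the kernel is the derived category of a dg algebra (Yang [Y], Bazzoni–Pavarin [BP]). It is also the derived category of an exact category (Chen–Xi [CX4]). Pan and Xu [PX] recently extended the latter result to big tilting complexes.
3. For each $n\ge2$ there are non-homological good $n$-tilting modules [CX2, CX3]. Suppose $R$ is commutative and $\operatorname{Hom}(T_{i+1},T_i)=0$ for $1\le i<n$ in an $\operatorname{add}T$-coresolution (T3). Then $T$ is homological if and only if $\operatorname{pd}T\le1$ [CX2, Corollary 1.2(2)].

Thus, for $n\ge2$, the general descriptions of the kernel use dg algebras or exact categories in place of rings.

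### New results

For an infinite cardinal $\kappa$, let $\Lambda_\kappa=\operatorname{End}_R(R^{(\kappa)})$ be the ring of column-finite $\kappa\times\kappa$ matrices. Let $e\in\Lambda_\kappa$ be the projection onto one coordinate, so that $e\Lambda_\kappa e=R$. Put
$$C_\kappa(R)=\Lambda_\kappa/\{\text{matrices with only finitely many nonzero rows}\}.$$

**Theorem A.** *Let $R$ be any ring, $n\ge0$, and $T$ any $n$-tilting module. For every sufficiently large $\kappa$, the module $T'=T^{(\kappa)}$ is a good $n$-tilting module equivalent to $T$, and the following hold for $S=\operatorname{End}_R(T')$.*

1. *$U=\operatorname{Hom}_R(R^{(\kappa)},T')$ is a classical $n$-tilting $\Lambda_\kappa$-module with endomorphism ring $S$.*
2. *The equivalence $-\otimes^{\mathbf L}_SU:\mathsf D(S)\to\mathsf D(\Lambda_\kappa)$ identifies $G_{T'}$ with the functor $N\mapsto Ne$.*
3. *$\mathcal E(T')\simeq\mathsf D(C_\kappa(R))$, and the sequence*
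$$\mathsf D(C_\kappa(R))\longrightarrow\mathsf D(S)\xrightarrow{\ G_{T'}\ }\mathsf D(R)$$
*extends to a recollement.*

*After first replacing $T$ by a suitable equivalent module, one can take $\kappa=|R|+\aleph_0$.*

Theorem A has the same hypotheses as the existence theorem of [BMT] and uses the same freedom to pass to an equivalent module. It gives a recollement of derived categories of ordinary rings for all $n$. Up to equivalence, this recollement does not depend on $T$. Theorem 3.2 extends the result to big tilting complexes.

The next theorem shows that, in contrast to the case $n\le1$, goodness alone is not enough.

**Theorem B.** *For every prime $p$, there is a countable good $2$-tilting module $T$ over $\mathbb Z_{(p)}[y]$ such that $\mathcal E(T)$ is not triangle equivalent to $\mathsf D(C)$ for any ring $C$, nor for any dg ring $C$ with $H^{>0}(C)=0$.*

Finally, we determine whether the Hom-vanishing hypothesis in item 3 above can be removed. As I recall, Chen and Xi raise this question, and credit Bazzoni with the guess that it can be removed over Gorenstein rings.

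**Theorem C.**

1. *A good tilting module over a commutative noetherian ring is homological if and only if its projective dimension is at most one.*
2. *For every $n\ge2$, there is a commutative domain with a homological good tilting module of projective dimension exactly $n$.*

By Theorems A and C(1), the kernel can be the derived category of a ring even when the tilting module is not homological. Hence the conclusion of Theorem B is strictly stronger than that of the counterexamples in [CX2, CX3].

**Sources of the ideas.** Enlarging a tilting module by infinite direct sums is used in [BMT] and [PS]. The rings $C_\kappa(R)$ are algebraic Calkin rings, familiar from $K$-theory. Calkin quotients occur in [PX] for one particular family of tilting complexes. The module in Theorem B comes from a Cousin-type complex, as do the Gorenstein examples of [CX2].

## 2. Conventions and quoted results

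We write $\operatorname{thick}(X)$ for the thick subcategory generated by $X$, and $\operatorname{per}S=\operatorname{thick}(S)=\mathsf K^b(\operatorname{proj}S)$. If a module $M$ satisfies $\operatorname{Ext}^{>0}(M,M)=0$, then $\mathbf R\mathrm{Hom}(M,-)$ gives an equivalence
$$\operatorname{thick}(M)\simeq\mathsf K^b(\operatorname{add}M)\simeq\operatorname{per}\operatorname{End}(M).$$
We use four published results.

**(F1) Derived Morita theory** [Ri, K]. If $U\in\operatorname{per}\Lambda$ and $\operatorname{thick}(U)=\operatorname{per}\Lambda$, then derived tensor product with $U$ is an equivalence from the derived category of the derived endomorphism dg ring of $U$ to $\mathsf D(\Lambda)$. For a classical tilting module, one may use its ordinary endomorphism ring.

**(F2) Localization** [N, Theorem 2.1]. For $X\in\operatorname{per}S$, the category $\{N\in\mathsf D(S):\mathbf R\mathrm{Hom}_S(X,N)=0\}$ is compactly generated. Its category of compact objects is equivalent to the idempotent completion of $\operatorname{per}S/\operatorname{thick}(X)$.

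**(F3) Finite type** [BS, AHT]. The classes $T^\perp$ with $T$ an $n$-tilting module are exactly the classes $\mathcal S^\perp$, where $\mathcal S$ is a set of modules having resolutions of length at most $n$ by finitely generated projectives.

If $T^\perp=\mathcal S^\perp$, then applying this equality to an $i$-th cosyzygy of $M$ gives
$$\operatorname{Ext}_R^{>i}(T,M)=0\iff\operatorname{Ext}_R^{>i}(\mathcal S,M)=0\qquad(i\ge0).\tag{2.1}$$

**(F4) The Chen–Xi criterion** [CX2, Theorem 1.1], [CX3]. A good tilting module $T$ with a finite deleted projective resolution $P$ is homological if and only if
$$H^m\big(T\otimes_R\operatorname{Hom}_R(P,R)\big)=0\quad\text{for all }m\ge2 .$$

## 3. Proof of Theorem A

Fix an infinite cardinal $\kappa$. Write $F=R^{(\kappa)}$, $\Lambda=\Lambda_\kappa$ and $C=C_\kappa(R)$.

**Lemma 3.1.** *Restriction $\mathsf D(C)\to\mathsf D(\Lambda)$ and the functor $(-)e:\mathsf D(\Lambda)\to\mathsf D(R)$ are part of a recollement.*

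*Proof.* This is the recollement of a stratifying ideal [CPS]. We verify it directly.

Let $e_\alpha$, $\alpha<\kappa$, be the coordinate projections. Then $C=\Lambda/\mathfrak a$ with $\mathfrak a=\bigoplus_\alpha e_\alpha\Lambda$. The right $R$-module $\Lambda e\cong F$ is free, so $\Lambda e\otimes^{\mathbf L}_Re\Lambda=(e\Lambda)^{(\kappa)}$. Multiplication maps the $\alpha$-th summand isomorphically onto $e_\alpha\Lambda$. Thus $\Lambda e\otimes^{\mathbf L}_Re\Lambda\cong\mathfrak a=\Lambda e\Lambda$.

The ideal $\mathfrak a$ is idempotent and is projective as a right module, so $\mathfrak a\otimes^{\mathbf L}_\Lambda C=0$. Therefore $C\otimes^{\mathbf L}_\Lambda C\cong C$, and restriction is fully faithful. The triangle
$$Ne\otimes_R^{\mathbf L}e\Lambda\longrightarrow N\longrightarrow N\otimes^{\mathbf L}_\Lambda C\longrightarrow$$
shows that its essential image is the kernel of $(-)e$. Finally, $(-)e$ has left adjoint $-\otimes_R^{\mathbf L}e\Lambda$ and right adjoint $\mathbf R\mathrm{Hom}_R(\Lambda e,-)$. Both are fully faithful because $e\Lambda e=R$. ∎

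*Proof of Theorem A.* Let $\kappa$ be any infinite cardinal such that the $P_i$ in (T1) are summands of $R^{(\kappa)}$ and the $T_i$ in (T3) are summands of $T'=T^{(\kappa)}$. Then $T'$ is a good $n$-tilting module, and $T'^\perp=T^\perp$.

(1) The functor $h=\operatorname{Hom}_R(F,-)$ is exact and restricts to an equivalence $\operatorname{add}F\to\operatorname{proj}\Lambda$. Since $\kappa\cdot\kappa=\kappa$, the resolution $P'=P^{(\kappa)}$ of $T'$ has all its terms in $\operatorname{add}F$. Hence $hP'$ is a resolution of $U=hT'$, of length at most $n$, by *finitely generated* projective $\Lambda$-modules. Moreover,
$$\operatorname{Ext}^i_\Lambda(U,U)=\operatorname{Hom}_{\mathsf K(\Lambda)}(hP',hP'[i])\cong\operatorname{Hom}_{\mathsf K(R)}(P',P'[i])=\operatorname{Ext}^i_R(T',T').$$
This vanishes for $i>0$. For $i=0$, it shows that the natural map $S\to\operatorname{End}_\Lambda(U)$ is an isomorphism. The functors $\operatorname{Ext}^i_\Lambda(U,-)$ commute with direct sums, so $U$ satisfies (T2).

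Take the direct sum of $\kappa$ copies of (T3) and apply $h$. The result is an exact sequence
$$0\to\Lambda\to h(T_0^{(\kappa)})\to\dots\to h(T_n^{(\kappa)})\to0 .$$
Each $T_i^{(\kappa)}$ is a summand of $T'^{(\kappa)}\cong T'$, so $h(T_i^{(\kappa)})\in\operatorname{add}U$. Thus $U$ is a classical $n$-tilting module.

(2) By (F1), $-\otimes^{\mathbf L}_SU$ is an equivalence. We have $Ue=\operatorname{Hom}_R(R,T')=T'$ as $S$-$R$-bimodules. Therefore $(N\otimes^{\mathbf L}_SU)e\cong N\otimes_S^{\mathbf L}T'$, naturally in $N$.

(3) Transport the recollement of Lemma 3.1 along this equivalence.

It remains to bound $\kappa$. Put $\lambda=|R|+\aleph_0$. We use the standard Eklof–Trlifaj construction of approximations.

Choose $\mathcal S$ as in (F3), and add the syzygies in the given finite resolutions. Then $T^\perp=\{M:\operatorname{Ext}^1(\mathcal S,M)=0\}$, and we may assume $|\mathcal S|\le\lambda$. Given $M$ with $|M|\le\lambda$, form the universal extension of $M$ that uses one copy of $Y$ for each $Y\in\mathcal S$ and each element of $\operatorname{Ext}^1(Y,M)$. Repeat this $\omega$ times, and let $M'$ be the union.

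Then $|M'|\le\lambda$. We have $M'\in T^\perp$, because $\operatorname{Ext}^1(Y,-)$ commutes with direct limits for $Y\in\mathcal S$. By Eklof's lemma, $M'/M$ lies in $\mathcal A=\{N:\operatorname{Ext}^1(N,T^\perp)=0\}$.

Apply this construction to $R$ and then to the successive cokernels. The $n$-th cokernel lies in $T^\perp$, since $\operatorname{pd}T\le n$. We obtain a sequence (T3) whose terms $T_i$ have cardinality at most $\lambda$ and lie in $\mathcal A\cap T^\perp$, which equals $\operatorname{Add}T$ [AC]. As in [BMT, Proposition 1.3], $\bigoplus_iT_i$ is an $n$-tilting module equivalent to $T$. It has cardinality at most $\lambda$, so $\kappa=\lambda$ meets the requirements at the start of the proof for this module. ∎

The argument also applies to complexes. Call a bounded complex $P$ of projective modules a *big tilting complex* if $\operatorname{Hom}_{\mathsf D(R)}(P,P^{(I)}[i])=0$ for all sets $I$ and all $i\neq0$, and $R\in\operatorname{thick}(P^{(I)})$ for some $I$. This includes the complexes of [PX].

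The dg ring $\mathfrak S=\operatorname{End}^\bullet_R(P)$ is connected to $\operatorname{End}_{\mathsf D(R)}(P)$ by the quasi-isomorphisms $\mathfrak S\leftarrow\tau^{\le0}\mathfrak S\to H^0\mathfrak S$. We identify their derived categories and put $G_P=-\otimes^{\mathbf L}_{\mathfrak S}P$.

**Theorem 3.2.** *Let $P$ be a big tilting complex. For all sufficiently large $\kappa$, the ring $S=\operatorname{End}_{\mathsf D(R)}(P^{(\kappa)})$ is derived equivalent to $\Lambda_\kappa$. The functor $G_{P^{(\kappa)}}:\mathsf D(S)\to\mathsf D(R)$ is the quotient functor of a recollement with kernel $\mathsf D(C_\kappa(R))$.*

*Proof.* Choose $\kappa$ so that $P'=P^{(\kappa)}$ has its terms in $\operatorname{add}F$ and $R\in\operatorname{thick}(P')$. The triangle functor $(-)^{(\kappa)}$ preserves $\operatorname{thick}(P')$, so $F\in\operatorname{thick}(P')$. Hence $U=hP'$ generates $\operatorname{per}\Lambda$.

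We have $\operatorname{End}^\bullet_\Lambda(U)=\operatorname{End}^\bullet_R(P')$, and $Ue=P'$ as dg bimodules. Now apply (F1) and Lemma 3.1 as before. ∎

## 4. Proof of Theorem B

### 4.1. Two lemmas

**Lemma 4.1.** *Let $T$ be a good tilting module. The category of compact objects of $\mathcal E(T)$ is equivalent to the idempotent completion $\mathcal Q$ of $\operatorname{thick}(T)/\operatorname{thick}(R)$.*

*Proof.* The functor $H=\mathbf R\mathrm{Hom}_R(T,-)$ identifies $\operatorname{thick}(T)$ with $\operatorname{per}S$. Goodness gives $R\in\operatorname{thick}(T)$. Thus $HR$ is perfect, and its dual $\mathbf R\mathrm{Hom}_S(HR,HT)$ is the left $S$-module $T$. It follows that $N\otimes^{\mathbf L}_ST=0$ if and only if $\mathbf R\mathrm{Hom}_S(HR,N)=0$. Apply (F2). ∎

**Lemma 4.2.** *Let $R$ be commutative and $r\in R$. Let $\mathcal N$ be a triangulated subcategory of an essentially small $R$-linear triangulated category $\mathcal C$. Suppose $Y\in\mathcal C$ satisfies $\operatorname{Hom}(N,Y)[1/r]=0$ for all $N\in\mathcal N$. Then for all $X\in\mathcal C$,*
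$$\operatorname{Hom}_{\mathcal C}(X,Y)[1/r]\xrightarrow{\ \sim\ }\operatorname{Hom}_{\mathcal C/\mathcal N}(X,Y)[1/r].$$

*Proof.* The module $\operatorname{Hom}_{\mathcal C/\mathcal N}(X,Y)$ is the filtered colimit of the modules $\operatorname{Hom}_{\mathcal C}(X',Y)$, over the maps $X'\to X$ with cone in $\mathcal N$. Each map $\operatorname{Hom}(X,Y)\to\operatorname{Hom}(X',Y)$ becomes bijective after inverting $r$. ∎

We use two cases of this lemma.

- It applies to $\mathcal N=\operatorname{thick}(R)\subseteq\operatorname{thick}(T)$ whenever $H^*(Y)[1/r]=0$.
- Let $\mathcal N$ consist of the objects annihilated by a power of $r$. Every cone of multiplication by $r$ is annihilated by $r^2$, so $r$ acts invertibly on $\mathcal C/\mathcal N$. The morphism modules of this triangulated category are therefore $\operatorname{Hom}_{\mathcal C}(X,Y)[1/r]$. We denote it by $\mathcal C[1/r]$.

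### 4.2. The module

Let $Z=\mathbb Z_{(p)}$ and $R=Z[y]$, a ring of global dimension two. For a $Z$-module $M$, put $M^\flat=M[y^{\pm1}]/M[y]$. Define
$$A=R[y^{-1}],\qquad B=\mathbb Q^\flat,\qquad E=(\mathbb Q/Z)^\flat,\qquad T=A\oplus B\oplus E.$$
Since $A/R=Z^\flat$, there is an exact sequence
$$0\to R\to A\to B\to E\to0.\tag{4.1}$$

For $Z$-modules $M$ and $N$, we have
$$\operatorname{Ext}^i_R(M^\flat,N^\flat)=\operatorname{Ext}^i_Z(M,N)[[y]].\tag{4.2}$$
Indeed, $Z^\flat$ is the union of the modules $y^{-j}R/R$. Since $y$ acts surjectively on $N^\flat$, we have $\mathbf R\mathrm{Hom}_R(y^{-j}R/R,N^\flat)=N[y]/y^jN[y]$, with surjective transition maps. Thus $\mathbf R\mathrm{Hom}_R(Z^\flat,N^\flat)=N[[y]]$. Formula (4.2) follows by adjunction from $M^\flat=M\otimes_Z^{\mathbf L}Z^\flat$. In degree zero, composition is multiplication of power series.

To check (T2), note the following.

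- By (4.2), $\operatorname{Ext}^{>0}(B\oplus E,(B\oplus E)^{(I)})=0$, because divisible $Z$-modules are injective.
- We have $\operatorname{Ext}^*(B\oplus E,A^{(I)})=0$, because $(B\oplus E)[1/y]=0$ and $y$ acts invertibly on $A$.
- The telescope resolution of $A$ gives $\operatorname{Ext}^{>0}(A,T^{(I)})=0$, because $y$ acts surjectively on $T^{(I)}$.

Together with (4.1), this shows that $T$ is a good $2$-tilting module.

Write $\mathbb Z_p$ for the $p$-adic integers, and put $O=\mathbb Q_p[[y]]$. Formula (4.2) gives
$$\operatorname{End}B=\mathbb Q[[y]],\quad\operatorname{End}E=\mathbb Z_p[[y]],\quad\operatorname{Hom}(B,E)=O,\quad\operatorname{Hom}(E,B)=0.\tag{4.3}$$
Composition is multiplication in $O$, and the map $B\to E$ in (4.1) corresponds to $1$.

Since $\operatorname{Hom}(B\oplus E,A)=0$, the inclusions of the groups (4.3) into $O$ define an $R$-linear functor
$$\operatorname{add}T\to\operatorname{proj}O,\qquad A\mapsto0,\quad B\mapsto O,\quad E\mapsto O .$$
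Its extension to $\operatorname{thick}(T)=\mathsf K^b(\operatorname{add}T)$ annihilates $R$, by (4.1). It therefore induces an $R$-linear triangle functor
$$\Phi:\mathcal Q\to\operatorname{per}O,\qquad\Phi(E)=O .$$
Sequence (4.1) also gives a triangle $A\to B\to E\to A[1]$ in $\mathcal Q$. So any two of $A,B,E$ generate $\mathcal Q$ as a thick subcategory.

**Proposition 4.3.** *If $X\in\mathcal Q$ and $\operatorname{Hom}_{\mathcal Q}(X,X[i])=0$ for all $i>0$, then $\Phi X=0$.*

This implies Theorem B. Indeed, by Lemma 4.1, an equivalence $\mathsf D(C)\simeq\mathcal E(T)$ with $H^{>0}(C)=0$ would send $C$ to such an object $X$ with $\operatorname{thick}(X)=\mathcal Q$. Then $\Phi=0$, contradicting $\Phi(E)=O$.

### 4.3. Proof of Proposition 4.3

Suppose $\Phi X\ne0$. We first show that every endomorphism of $\Phi X$ modulo $y$ comes from $X$. We then invert $y$ to restrict the possible characteristic polynomials, and obtain a contradiction.

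**Step 1: reduction modulo $y$.** The functor $Y\mapsto Y/y:=Y\otimes^{\mathbf L}_RR/(y)$ preserves $\operatorname{thick}(T)$ and $\operatorname{thick}(R)$, so it acts on $\mathcal Q$. It sends $Y$ to a cone of $y:Y\to Y$. We claim that
$$\Phi:\operatorname{Hom}_{\mathcal Q}(Y',(Y/y)[i])\xrightarrow{\ \sim\ }\operatorname{Hom}_{\mathsf D(O)}(\Phi Y',\Phi(Y/y)[i])\tag{4.4}$$
for all $Y,Y'\in\mathcal Q$ and all $i\in\mathbb Z$.

It suffices to check this for $Y,Y'\in\{A,E\}$. Since $A/y=0$, we may take $Y=E$. Then $E/y\cong(\mathbb Q/Z)[1]$, with $y$ acting as zero. If $Y'=A$, both sides vanish, since $y$ acts invertibly on $A$.

Let $Y'=E$. Multiplication by $p$ on $\mathbb Q/Z$ is surjective, and its kernel $R/(p,y)$ is perfect. So $p$ acts invertibly on $E/y$ in $\mathcal Q$. By Lemma 4.2,
$$\operatorname{Hom}_{\mathcal Q}(E,(E/y)[i])=\operatorname{Hom}_{\mathsf D(R)}(E,(E/y)[i])[1/p].$$
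Since $\mathbf R\mathrm{Hom}_R(E,E)=\mathbb Z_p[[y]]$, this vanishes for $i\ne0$, as does the right side of (4.4). For $i=0$, the map (4.4) is the natural isomorphism $(\mathbb Z_p[[y]]/(y))[1/p]\to O/(y)$. This proves the claim.

The hypothesis on $X$ implies that $\operatorname{Hom}(X,(X/y)[i])=0$ for $i>0$, and that $\operatorname{End}(X)\to\operatorname{Hom}(X,X/y)$ is surjective. By (4.4), the complex $\Phi X\otimes_O^{\mathbf L}\mathbb Q_p$ has no positive self-extensions in $\mathsf D(\mathbb Q_p)$. Its cohomology therefore lies in a single degree.

Taking a minimal complex over the discrete valuation ring $O$ and shifting $X$, we may assume that $\Phi X=O^r$ with $r>0$. By (4.4) again, the composite
$$\operatorname{End}_{\mathcal Q}(X)\longrightarrow M_r(O)\longrightarrow M_r(\mathbb Q_p)$$
is surjective.

Choose $\mu\in\mathbb Q_p\setminus(\mathbb Q\cup\mathbb Z_p)$, and choose $c\in\operatorname{End}_{\mathcal Q}(X)$ mapping to the scalar matrix $\mu$. The characteristic polynomial $\chi\in O[t]$ of $\Phi(c)$ satisfies
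$$\chi\equiv(t-\mu)^r\pmod y.\tag{4.5}$$

**Step 2: inverting $y$.** Put
$$K_1=\mathbb Q((y)),\qquad K_2=\mathbb Z_p[[y]][1/y],\qquad L=\mathbb Q_p((y)).$$
The ring $K_2$ is a one-dimensional noetherian unique factorization domain, hence a principal ideal domain.

The field $L$ is not finitely generated as a module over $K_1$ or over $K_2$. For $K_1$, this holds because $\mathbb Q$-linearly independent elements of $\mathbb Q_p$ remain independent over $K_1$. For $K_2$, finite generation would force $K_2$ to be a field, whereas $K_2/(p)=\mathbb F_p((y))\ne0$.

Let $\mathcal T=\operatorname{thick}(B\oplus E)\subseteq\mathsf D(R)$ and $\Gamma=\operatorname{End}_R(B\oplus E)[1/y]$. The functor $\mathcal T[1/y]\to\mathcal Q[1/y]$ is fully faithful by Lemma 4.2. Base change gives a fully faithful functor $\mathcal T[1/y]\to\operatorname{per}\Gamma$. In both cases, the image generates the target as a thick subcategory. Hence the idempotent completion of $\mathcal Q[1/y]$ is $\operatorname{per}\Gamma$.

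Denote images in $\operatorname{per}\Gamma$ by a bar. Then $\operatorname{Hom}(\bar X,\bar X[1])=0$. By (4.3), the projective modules $\bar B$ and $\bar E$ satisfy
$$\operatorname{End}\bar B=K_1,\quad\operatorname{End}\bar E=K_2,\quad\operatorname{Hom}(\bar B,\bar E)=L,\quad\operatorname{Hom}(\bar E,\bar B)=0 .$$
The functor $\Phi(-)\otimes_OL$ induces a functor $\Theta:\operatorname{per}\Gamma\to\operatorname{per}L$. It is given termwise by $\bar B,\bar E\mapsto L$ and the inclusions of these groups into $L$, because this is true on $\mathcal T$.

The quotient of $\Gamma$ by its square-zero ideal $L$ is $K_1\times K_2$. So every finitely generated projective $\Gamma$-module has the form $\bar B^a\oplus\bar E^b$. In a bounded complex of such modules representing $\bar X$, the $\bar E$-terms form a subcomplex. This gives a triangle
$$V\xrightarrow{\ \varphi\ }W\xrightarrow{\ u\ }\bar X\longrightarrow V[1]\tag{4.6}$$
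with $V\in\mathsf K^b(\operatorname{add}\bar B)=\operatorname{per}K_1$ and $W\in\mathsf K^b(\operatorname{add}\bar E)=\operatorname{per}K_2$.

Put $V_i=H^i(V)\otimes_{K_1}L$ and $W_i=H^i(W)\otimes_{K_2}L$, where cohomology is computed over $K_1$ and $K_2$ respectively. By flatness, these are the cohomology spaces of $\Theta V$ and $\Theta W$. Since $\Theta$ is bijective on $\operatorname{Hom}(\bar B,\bar E)$, we have
$$\operatorname{Hom}(V,W)=\prod_i\operatorname{Hom}_L(V_i,W_i),\qquad\operatorname{Hom}(W,V[j])=0\ \text{ for all }j.\tag{4.7}$$

**Step 3: if $V_i\neq0$ and $W_i\ne0$, then $\varphi_i:V_i\to W_i$ is bijective.**

Let $\psi:V\to W$ be any morphism. The composite $\bar X[-1]\to V\xrightarrow{\psi}W\to\bar X$ is zero, so $u\psi=f\varphi$ for some $f:W\to\bar X$. Since $\operatorname{Hom}(W,V[1])=0$, we can write $f=u\beta$. Then $u(\psi-\beta\varphi)=0$, and hence
$$\psi=\beta\varphi+\varphi\alpha\quad\text{for some }\alpha\in\operatorname{End}V,\ \beta\in\operatorname{End}W.\tag{4.8}$$

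Let $\pi:W_i\to\operatorname{coker}\varphi_i$ be the projection. By (4.7) and (4.8), both of the following maps are surjective:
$$\operatorname{End}W\to\operatorname{Hom}_L(V_i,\operatorname{coker}\varphi_i),\qquad\beta\mapsto\pi\beta_i\varphi_i,$$
$$\operatorname{End}V\to\operatorname{Hom}_L(\ker\varphi_i,W_i),\qquad\alpha\mapsto\varphi_i\alpha_i|_{\ker\varphi_i}.$$
The first is $K_2$-linear with finitely generated source. The second is $K_1$-linear with finite-dimensional source. No nonzero $L$-vector space is finitely generated over $K_1$ or $K_2$, so both targets vanish. This proves the assertion.

**Step 4: the contradiction.** Since $\operatorname{Hom}(W,V[1])=0$, the endomorphism $\bar c$ extends to an endomorphism $(\alpha,\beta,\bar c)$ of the triangle (4.6). Applying $\Theta$ gives an exact sequence
$$0\to\operatorname{coker}\varphi_0\to L^r\to\ker\varphi_1\to0,$$
compatible with the induced endomorphisms. At least one outer term is nonzero.

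- If $\operatorname{coker}\varphi_0\ne0$, Step 3 forces $V_0=0$, so this cokernel is $W_0$. The characteristic polynomial of $\beta_0$ lies in $K_2[t]$, because $H^0(W)$ modulo torsion is free over $K_2$.
- If $\ker\varphi_1\ne0$, Step 3 forces $W_1=0$, so this kernel is $V_1$. The characteristic polynomial of $\alpha_1$ lies in $K_1[t]$.

Thus $\chi$ has a monic factor $g$ of some degree $m\ge1$ that lies in $K_1[t]$ or in $K_2[t]$. Since $O$ is integrally closed, all monic factors of $\chi$ lie in $O[t]$. So the coefficients of $g$ all lie in $O\cap K_1=\mathbb Q[[y]]$, or all lie in $O\cap K_2=\mathbb Z_p[[y]]$.

By (4.5), $g\equiv(t-\mu)^m\pmod y$. In the first case $m\mu\in\mathbb Q$, so $\mu\in\mathbb Q$. In the second case $\mu^m\in\mathbb Z_p$, so $\mu\in\mathbb Z_p$. Both contradict the choice of $\mu$. This proves Proposition 4.3 and Theorem B. ∎

## 5. Proof of Theorem C

### 5.1. Noetherian rings

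If $\operatorname{pd}T\le1$, then $T$ is homological by [CX1]. Now let $R$ be commutative noetherian and $n=\operatorname{pd}T\ge2$. Put $N=\operatorname{Ext}^n_R(T,R)$. For a resolution $P$ of length $n$, the $n$-th cohomology in (F4) is $T\otimes_RN$. It suffices to prove that $T\otimes_RN\ne0$.

**Choosing a maximal ideal.** Choose $\mathcal S$ as in (F3). By (2.1), some $Y\in\mathcal S$ has projective dimension $n$. Then $\operatorname{Ext}^n(Y,-)\cong\operatorname{Ext}^n(Y,R)\otimes_R-$, and $\operatorname{Ext}^n(Y,R)$ is nonzero and finitely generated. Hence there is a maximal ideal $\mathfrak m$, with residue field $k$, such that $\operatorname{Ext}^n(Y,k)\ne0$. By (2.1), $\operatorname{Ext}^n(T,k)\ne0$.

**The fibre lies in one degree.** This also follows from the classification in [APST], but there is a direct argument. Using a free resolution of $k$, represent $T\otimes_R^{\mathbf L}k$ by a complex of modules from $\operatorname{Add}T$ in degrees $\le0$. For $i>0$, its brutal truncation to degrees $\ge-n$ receives no nonzero morphism from $T[-i]$, by (T2). The same holds for the part in degrees $<-n$, by (T1). Therefore
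$$\operatorname{Hom}_{\mathsf D(k)}(T\otimes^{\mathbf L}_Rk,(T\otimes^{\mathbf L}_Rk)[i])=\operatorname{Hom}_{\mathsf D(R)}(T,(T\otimes^{\mathbf L}_Rk)[i])=0\qquad(i>0).$$
So $T\otimes^{\mathbf L}_Rk$ has cohomology in only one degree. Since $\operatorname{Ext}^i(T,k)$ is the $k$-dual of $\operatorname{Tor}_i(T,k)$, it follows that $\operatorname{Ext}^i(T,k)=0$ for $i\ne n$.

**$N$ is nonzero at a minimal prime.** By induction on length, $\operatorname{Ext}^i(T,-)$ vanishes on finitely generated $R/\mathfrak m^j$-modules for $i\ne n$. Hence $\operatorname{Ext}^n(T,-)$ is exact on these modules.

The functor $\operatorname{Ext}^n(T,-)$ is right exact on all modules, so it agrees with $N\otimes_R-$ on finitely generated ones. Thus $N/\mathfrak mN\ne0$, and $N/\mathfrak m^jN$ is flat, hence free, over the artinian local ring $R/\mathfrak m^j$.

Choose $\xi\in N\setminus\mathfrak mN$. In each free module $N/\mathfrak m^jN$, the image of $\xi$ has a unit coordinate. By Krull's intersection theorem,
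$$\operatorname{Ann}\xi\subseteq\bigcap_j\mathfrak m^j=\ker(R\to R_{\mathfrak m}).$$
Let $\mathfrak q\subseteq\mathfrak m$ be a minimal prime. Then $\operatorname{Ann}\xi\subseteq\mathfrak q$, so $N_{\mathfrak q}\ne0$.

We also have $T_{\mathfrak q}\ne0$, because $R$ embeds in a direct sum of copies of $T$. The maximal ideal of $R_{\mathfrak q}$ is nilpotent, so both $N_{\mathfrak q}$ and $T_{\mathfrak q}$ surject onto its residue field. Hence $(T\otimes_RN)_{\mathfrak q}\ne0$. This proves Theorem C(1). ∎

### 5.2. Homological examples of every projective dimension

The preceding proof relies on Krull's intersection theorem. We construct a ring in which that theorem fails along a chain of ideals.

**The ring.** Fix a field $k$ and $n\ge2$. Order $\mathbb Z^n$ lexicographically, with standard basis $\gamma_1,\dots,\gamma_n$, so that $\gamma_{i-1}>m\gamma_i>0$ for all $m\ge1$. Let $\Delta_i$ be the convex subgroup spanned by $\gamma_i,\dots,\gamma_n$. Let $A_i$ be the monoid algebra with $k$-basis $\{x^\gamma:\gamma\in\Delta_i,\ \gamma\ge0\}$.

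Each $A_i$ is a domain. By convexity, sending the monomials with $\gamma\notin\Delta_i$ to zero defines a surjective ring homomorphism $A_1\to A_i$.

Put $R=A_1^{\otimes_kn}$. This is a subring of a Laurent polynomial ring, hence a domain. Write $x_j^\gamma$ for $x^\gamma$ in the $j$-th factor. For $1\le i\le n$, define
$$I_i=(x_1^{\gamma_i},\dots,x_i^{\gamma_i}),\qquad J_i=\ker\big(R\to A_i^{\otimes i}\otimes A_1^{\otimes(n-i)}\big).$$
Set $I_0=0$ and $J_{n+1}=R$. The ideal $J_i$ is generated by the $x_j^\gamma$ with $j\le i$ and $0<\gamma\notin\Delta_i$. Therefore
$$J_1=0,\qquad I_{i-1}\subseteq J_i\subseteq I_i\ne R\qquad(1\le i\le n).$$

The generators of $I_i$ are nonzero elements of distinct tensor factors, both in $R$ and in $R/J_i$. By the Künneth formula, their Koszul complexes on $R$ and on $R/J_i$ both resolve $R/I_i$. Consequently $\operatorname{pd}_RR/I_i=i$, and the Koszul complex on $J_i$ is acyclic. By self-duality of the Koszul complex, $\mathbf R\mathrm{Hom}_R(R/I_i,J_i)=0$.

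For $j\ge i$, the module $R/I_j$ is an $R/I_i$-module. Adjunction therefore gives
$$\mathbf R\mathrm{Hom}_R(R/I_j,J_i)=0\qquad(1\le i\le j\le n).\tag{5.1}$$

**The module.** Let $\mathcal S=\{R/I_1,\dots,R/I_n\}$. By (F3) and Theorem A, there is a good $n$-tilting module $T$ with $T^\perp=\mathcal S^\perp$. By (2.1), $\operatorname{pd}T=n$. We show that every such $T$ is homological.

For $Y\in\mathcal S$, any set $\Omega$ and $j>0$, we have $\operatorname{Tor}_j(Y,R^\Omega)=\operatorname{Tor}_j(Y,R)^\Omega=0$. So the character module of $R^\Omega$ lies in $\mathcal S^\perp=T^\perp$, which gives $\operatorname{Tor}_{>0}(T,R^\Omega)=0$. The terms of $\operatorname{Hom}_R(P,R)$ are summands of such products. Hence the complex in (F4) represents $T\otimes^{\mathbf L}_R\mathbf R\mathrm{Hom}_R(T,R)$.

The module $R$ has a finite filtration with factors $M_i=J_{i+1}/J_i$, for $1\le i\le n$. It therefore suffices to prove
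$$T\otimes_R^{\mathbf L}\mathbf R\mathrm{Hom}_R(T,M_i)\in\mathsf D^{\le1}(R)\qquad(1\le i\le n).\tag{5.2}$$

For $j>i$, (5.1) gives $\mathbf R\mathrm{Hom}_R(R/I_j,M_i)=0$. For $j\le i$, we have $\operatorname{pd}R/I_j\le i$. By (2.1), the cohomology of $\mathbf R\mathrm{Hom}_R(T,M_i)$ lies in degrees $0,\dots,i$. This cohomology is annihilated by $I_{i-1}$, because $I_{i-1}\subseteq J_i$ annihilates $M_i$.

Since $T\in\mathcal S^\perp$, Koszul self-duality gives
$$\operatorname{Tor}_l(T,R/I_j)\cong\operatorname{Ext}^{j-l}(R/I_j,T)=0\qquad(l<j).$$
So for every $R/I_j$-module $M$,
$$T\otimes^{\mathbf L}_RM=(T\otimes^{\mathbf L}_RR/I_j)\otimes^{\mathbf L}_{R/I_j}M\in\mathsf D^{\le-j}(R).$$
This also holds trivially for $j=0$.

Apply this with $j=i-1$ to the cohomology modules of $\mathbf R\mathrm{Hom}_R(T,M_i)$. It follows that the complex in (5.2) has cohomology only in degrees at most $i-(i-1)=1$. By (F4), $T$ is homological. This proves Theorem C(2). ∎
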